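\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[thm]{}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Qlb}{\bar{\mathbb{Q}}_\ell}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\Gm}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
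\newcommand{\wt}{\widetilde}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Tannakian formalism with one irreducible]
{The Tannakian Formalism with One Irreducible Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic zero, and let $\Gm$ be a group. Kazhdan, Larsen and Varshavsky proved that a homomorphism of Grothendieck semirings $K_0^+[G]\to K_0^+[\Gm]$ is induced by a homomorphism $\Gm\to G$ if it keeps every irreducible representation irreducible. We prove that one irreducible representation is enough. For almost simple $G$, it can be any one outside a finite set. If its dimension is preserved, it suffices that the coordinates of its highest weight be at least $3$, and the image of $\Gm$ is Zariski dense modulo the center as soon as they are at least $6$. Both constants are optimal.
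\end{abstract}

\maketitle

\section*{Introduction}
Let $F$ be a global field with absolute Galois group $\Gm_F$, and let $\pi$ be a suitable automorphic representation of a split reductive group with dual group $\hat G$. In its weak form, the Langlands conjecture attaches to each representation $\om$ of $\hat G$ an $\ell$-adic representation $\rho_{\pi,\om}$ of $\Gm_F$. In its strong form, it says that all the $\rho_{\pi,\om}$ come from a single homomorphism $\Gm_F\to\hat G(\Qlb)$.

Kazhdan, Larsen and Varshavsky \cite{KLV} deduced the strong form from the weak one when $\rho_{\pi,\om}$ is irreducible for \emph{every} irreducible $\om$. They derived this from a theorem about an arbitrary group $\Gm$ and a connected reductive group $G$ over an algebraically closed field $K$ of characteristic zero \cite[Thm.~1.5]{KLV}. If a homomorphism of Grothendieck semirings $\phi:K_0^+[G]\to K_0^+[\Gm]$ preserves irreducibility, then it is induced by a homomorphism $\rho:\Gm\to G(K)$. This $\rho$ is unique up to conjugation, and the Zariski closure of its image contains $G^{\der}$.

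We replace this infinite list of conditions by a single one. It is enough that $\phi$ keep \emph{one} sufficiently large irreducible representation irreducible. Its highest weight may be singular, so the result also produces homomorphisms whose image is not dense. In the Langlands conjectures $\rho_{\pi,\om}$ has the same dimension as $\om$. Under this condition we find the best possible bounds on the highest weight which hold for all $G$.

The theorem of \cite{KLV} rests on the fact that a connected reductive group is determined by its Grothendieck semiring, which goes back to McMullen \cite{Mc} and Handelman \cite{Ha}. Drinfeld \cite{Dr} extended that fact to pro-reductive groups, using additional data in the disconnected case. These results start from an isomorphism of semirings, which is not available to us, and we do not use them. Over function fields, V.~Lafforgue \cite{La} has constructed $\hat G$-valued parameters by a different method, which uses invariants of tuples of elements.

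When $\rho$ is given in advance, the irreducibility of $\om\circ\rho$ is a classical subject. See Dynkin \cite{Dy} for connected subgroups, and Guralnick and Tiep \cite{GT} for symmetric powers. Our main concern is the existence of $\rho$. The classification of finite simple groups is not used.

\section{Main results}
Let $K$ be an algebraically closed field of characteristic zero.

\begin{Emp}
{\bf Notation.}
(a) For an abstract or algebraic group $\Gm$, the semiring $K_0^+[\Gm]$ consists of the classes of finite-dimensional semisimple representations over $K$, algebraic in the second case. Homomorphisms of semirings preserve $1$. A homomorphism $\rho:\Gm\to G(K)$ induces $\rho^*:K_0^+[G]\to K_0^+[\Gm]$, which sends $V$ to the semisimplification of $V\circ\rho$.

(b) Let $G$ be a connected reductive group over $K$, with maximal torus $T$, Weyl group $W$, roots $\Phi$ and simple roots $\Delta$. Let $\delta$ be half the sum of the positive roots. We write $G^{\ad}=\prod_iG_i$ with $G_i$ simple, and put $\fg_i=\Lie G_i$.

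(c) The irreducible representation with highest weight $\la$ is denoted by $V_\la$, and its character by $\chi_\la$. The \emph{coordinates} of $\la$ are the integers $\la_\al=\langle\la,\check\al\rangle$ for $\al\in\Delta$. We call $\la$ \emph{regular} if they are all positive.
\end{Emp}

\begin{thm}\label{main}
There is an integer $N>0$, depending only on the root system of $G$, with the following property. Let $\la$ be a dominant weight such that each $G_i$ has a simple root $\al$ with $\la_\al\geq N$. Let $\Gm$ be a group, and let $\phi:K_0^+[G]\to K_0^+[\Gm]$ be a homomorphism of semirings such that $\phi([V_\la])$ is irreducible.

Then $\phi=\rho^*$ for a homomorphism $\rho:\Gm\to G(K)$, unique up to conjugation. If $\la$ is regular, then the Zariski closure of $\rho(\Gm)$ contains $G^{\der}$.
\end{thm}

This contains \cite[Thm.~1.5]{KLV}. The bounds in the next result do not depend on $G$.

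\begin{thm}\label{sharp}
Let $\phi:K_0^+[G]\to K_0^+[\Gm]$ be a homomorphism of semirings. Assume that $\phi([V_\la])$ is irreducible of dimension $\dim V_\la$ for one weight $\la$ whose coordinates are all at least $3$.

(a) There is a homomorphism $\rho:\Gm\to G(K)$ with $\rho^*=\phi$, unique up to conjugation.

(b) If in addition $\la_\al\geq 6$ whenever $\al$ belongs to a factor $G_i$ of rank one, then the Zariski closure of $\rho(\Gm)$ contains $G^{\der}$.
\end{thm}

\begin{cor}\label{cor}
(a) Let $G$ be almost simple. There is a finite set of irreducible representations of $G$ such that, for every $\Gm$, every $\phi$ not of the form $\rho^*$ sends all the other irreducible representations to reducible elements.

(b) Let $G$ be arbitrary. If $\phi([V_\la])$ is irreducible for one $\la$ whose coordinates are all at least $10(\dim G)^2$, then both conclusions of Theorem~\ref{sharp} hold.
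\end{cor}

\begin{Emp}
{\bf Remarks.}
(a) The constant $3$ cannot be lowered. Interchanging the two odd conjugacy classes of $\fS_4$ permutes the irreducible characters, so it defines an automorphism of $K_0^+[\fS_4]$. Compose it with restriction from $\PGL_2$ to the octahedral subgroup $\fS_4$. The resulting $\phi$ sends the adjoint representation, whose coordinate is $2$, to an irreducible representation of dimension $3$ with nontrivial determinant. Hence $\phi$ is not of the form $\rho^*$.

(b) The constant $6$ cannot be lowered, because the binary icosahedral subgroup of $\SL_2$ is irreducible on $\Sym^5K^2$. The density statement of Theorem~\ref{main} can fail for singular $\la$, because $\mathrm{Sp}_{2n}\subset\SL_{2n}$ is irreducible on every $\Sym^kK^{2n}$.

(c) Irreducibility cannot be weakened to length at most two. For $G=\PGL_2$ and $\Gm=\SL_2(K)$, the rule
\[
\Sym^{2k}K^2\mapsto\Sym^kK^2\oplus\Sym^{k-1}K^2
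\]
is a homomorphism of semirings, as one sees on characters. It preserves dimensions and is not of the form $\rho^*$. This example reflects the correspondence between $\mathfrak{so}_3$ and $\mathfrak{osp}(1|2)$ of \cite{RS}.

(d) We do not know whether the condition on $\dim\phi([V_\la])$ can be dropped from Theorem~\ref{sharp}. For almost simple $G$, Theorem~\ref{main} leaves this open for only finitely many $\la$.
\end{Emp}

\begin{Emp}
{\bf Application to the Langlands conjectures.}
Let $\ell$ be a prime different from the characteristic of $F$, let $\hat G$ be a connected reductive group over $\Qlb$, and put $c_{\hat G}=\operatorname{Spec}\Qlb[\hat G]^{\hat G}$. Representations of $\Gm_F$ are called $\ell$-adic if they are continuous and unramified almost everywhere. The following result strengthens \cite[Cor.~1.11]{KLV}.
\end{Emp}

\begin{cor}\label{galois}
Let $f(v)\in c_{\hat G}(\Qlb)$ be given for almost all places $v$ of $F$. Assume that for every irreducible representation $\om$ of $\hat G$ there is a semisimple $\ell$-adic representation $\rho_\om$ of $\Gm_F$ with
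\[
\Tr_{\rho_\om}(\Frob_v)=\Tr_\om(f(v))\quad\text{for almost all }v.
\]
Assume that $\rho_\om$ is irreducible for one $\om=V_\la$, where either $\la$ is as in Theorem~\ref{main}, or all $\la_\al\geq3$ and $\dim\rho_\om=\dim\om$.

Then there is an $\ell$-adic homomorphism $\rho:\Gm_F\to\hat G(\Qlb)$, unique up to conjugation, such that $\rho(\Frob_v)$ has image $f(v)$ in $c_{\hat G}$ for almost all $v$.
\end{cor}

\section{Preservation of dimensions}
In this section we show that, under the hypotheses of either theorem, $\phi$ preserves dimensions, and we draw some consequences.

\begin{Emp}\label{red}
{\bf Reductions.}
(a) Choose a faithful self-dual representation $\om$ of $G$. Every irreducible representation occurs in a tensor power of $\om$. Let $H$ be the Zariski closure of the image of $\Gm$ in the semisimple representation $\phi([\om])$. This is a reductive group, possibly disconnected. Each $\phi([V])$ is the class of a representation of $H$, which we denote by $\phi V$. We put $\tau(V)=\dim(\phi V)^H$.

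(b) Suppose that $\rho^*=\phi$ and that $\phi V_\la$ is irreducible, where $\la$ has a nonzero coordinate on each $G_i$. The kernel of $V_\la$ is central, so the Zariski closure of $\rho(\Gm)$ has trivial unipotent radical. Hence $\om\circ\rho\cong\phi\om$, and $\rho$ factors through an algebraic homomorphism $H\to G$.

Both theorems are therefore statements about algebraic homomorphisms $H\to G$. By the Lefschetz principle we may, and do, assume that $K=\C$.

(c) By \cite[Thm.~2.1]{PRV}, the multiplicity of $V_\nu$ in $\End V_\la$ is the dimension of
\begin{equation}\label{prv}
\{v\in V_\nu[0]: e_\al^{\la_\al+1}v=0\text{ for all }\al\in\Delta\},
\end{equation}
where $V_\nu[0]$ is the zero weight space and $e_\al$ is a root vector. In particular, it is a nondecreasing function of each $\la_\al$. The multiplicity of $\fg_i$ is the number of nonzero coordinates of $\la$ on $G_i$.

(d) The ring $\Z[X^*(T)]$ is integral over the Grothendieck ring $R(G)=\Z[X^*(T)]^W$. So every ring homomorphism $R(G)\to\C$ is evaluation at a point of $T$, unique up to $W$.
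\end{Emp}

Descriptions of positive specializations like the next one are known; compare \cite{LT}.

\begin{lemma}\label{pos}
There is $t\in T$ such that $\dim\phi V=\chi_V(t)$ for all $V$, $\beta(t)>0$ for all $\beta\in X^*(T)$, and $\al(t)\geq1$ for all $\al\in\Delta$.

The map $\phi$ preserves dimensions if $\al(t)=1$ for all $\al\in\Delta$. This holds if $\dim\phi V_\la=\dim V_\la$ for some regular $\la$.
\end{lemma}

\begin{proof}
Choose $t$ by \ref{red}(d). We have $\chi_V(t)>0$ for $V\neq0$, since $\1\subset V\otimes V^*$. Let $x=\sum x_\beta e^\beta\in R(G)$ have nonnegative coefficients. If $\kappa$ has large coordinates, then $x\chi_\kappa=\sum x_\beta\chi_{\kappa+\beta}$. Hence $x(t)\geq0$.

Fix $\beta$, and write $\prod_{w\in W}(1+\beta(wt)z)=\sum a_jz^j$. The minors of the Toeplitz matrix $(a_{j-i})$ are skew Schur polynomials in the $\beta(wt)$, so they are nonnegative. By the theorem of Aissen, Schoenberg and Whitney \cite{ASW}, a polynomial with this property and with $a_0=1$ has only negative real zeros. Thus $\beta(t)>0$. After moving $t$ by $W$, we have $\al(t)\geq 1$ on $\Delta$.

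If $\psi$ is a character of $G$, then $\psi(t)$ and $\psi(t)^{-1}$ are positive integers, so $\psi(t)=1$. The eigenvalues of $t$ on any $V$ therefore have product $1$. It follows that $\chi_V(t)\geq\dim V$, with equality exactly when $t$ acts by a scalar. This gives the remaining assertions.
\end{proof}

\begin{lemma}\label{schur}
Let $\mu\neq0$ be a dominant weight of $G_i$, and put $D=\dim V_\mu$. If $\phi V_\la$ is irreducible and $\la-5D^2\mu$ is dominant, then $\al(t)=1$ for all roots $\al$ of $G_i$.
\end{lemma}

\begin{proof}
Otherwise the largest eigenvalue $q=\mu(t)$ of $t$ on $V_\mu$ exceeds $1$. The numbers $\beta(t)-1$ with $\beta\in W\mu$ lie in $(-1,q-1]$ and are the roots of a monic polynomial over $\Z$. The product of the nonzero ones is an integer, so $q\geq2$. Put $k=5D^2$ and $d=\dim\phi V_\mu\leq Dq$.

In the Borel--Weil realization, multiplication by a highest weight vector of $V_{k\mu}$ embeds $V_{\la-k\mu}$ in $V_\la$. Hence $\chi_\la(t)\geq q^k\chi_{\la-k\mu}(t)$.

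On the other hand, $\phi V_\la$ is an irreducible summand of $(\phi V_\mu)^{\otimes k}\otimes\phi V_{\la-k\mu}$. So it embeds in $\mathbb S(\phi V_\mu)\otimes\phi V_{\la-k\mu}$ for some Schur functor $\mathbb S$ of degree $k$. Thus $q^k\leq\dim\mathbb S(\C^d)$.

Put $x=2/q^2\leq1/2$, so that $(1-x)^{-1}\leq4^x$. Cauchy's formula gives
\[
q^{2k}\leq\dim\Sym^k(\C^d\otimes\C^d)\leq x^{-k}(1-x)^{-d^2}\leq(q^2/2)^k\,4^{2D^2}.
\]
Hence $k\leq4D^2$, a contradiction.
\end{proof}

Part (c) of the next lemma is analogous to a theorem of Adams and Mahmud \cite{AM} on maps between classifying spaces.

\begin{lemma}\label{dim}
Assume that $\phi$ preserves dimensions.

(a) We have $\phi(V^*)\cong(\phi V)^*$, and so $\dim\Hom_H(\phi V,\phi V')=\tau(V^*\otimes V')$.

(b) The representation $\phi V_\la$ is irreducible if and only if $\tau$ vanishes on all nontrivial constituents of $\End V_\la$. In this case $\phi V_\kappa$ is irreducible whenever $\kappa_\al\leq\la_\al$ for all $\al$.

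(c) For every torus $S\subset H$ there is a homomorphism $\iota:S\to T$, unique up to $W$, such that $\phi V|_S\cong V\circ\iota$ for all $V$.
\end{lemma}

\begin{proof}
(a) Let $\gm$ lie in a compact subgroup of $H$. Choose $y\in T$ with $\Tr(\gm,\phi V)=\chi_V(y)$ for all $V$. Then $|\chi_V(y)|\leq\dim V$. By Weyl's formula, $\sum_we^{nw\beta}$ is a signed sum of at most $|W|$ irreducible characters, whose degrees are bounded by a polynomial in $n$. So $\sum_w\beta(wy)^n$ grows at most polynomially, which forces $|\beta(y)|\leq1$. As $\beta$ is arbitrary, $|\beta(y)|=1$. Therefore $\chi_{V^*}(y)=\overline{\chi_V(y)}$, as required.

(b) This follows from (a) and (\ref{prv}).

(c) Let $\gm\in S$ have prime order $p$, and take $y$ as above. The polynomial $\prod_w(z-\beta(wy))$ has coefficients in $\Z[\zeta_p]$ and is congruent to $(z-1)^{|W|}$ modulo $1-\zeta_p$. Its Galois conjugates are the corresponding polynomials for powers of $\gm$, so their roots have absolute value one. By Kronecker's theorem $\beta(y)$ is a root of unity, and by the congruence its order is a power of $p$.

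Fix $a\geq1$, and let $p>a$. Applying the Galois automorphism which raises $p$-power roots of unity to the $a$-th power, we get $\chi_V(y^a)=\Tr(\gm^a,\phi V)$. Elements of prime order greater than $a$ are Zariski dense in $S$. Hence $R(G)\to R(S)$ commutes with all Adams operations, and therefore with exterior powers.

By integrality, this map extends to a homomorphism from $\Z[X^*(T)]$ to an algebraic closure of the fraction field of $R(S)$. If $\beta$ is a weight of $V$, then $e^\beta$ is a root of $\sum_j(-1)^j[\Lambda^jV]z^{\dim V-j}$. So its image is a root of the same polynomial for $\phi V|_S$, that is, a character of $S$. This defines $\iota$. Two choices of $\iota$ are $W$-conjugate at every point of the irreducible variety $S$, hence are $W$-conjugate.
\end{proof}

\section{Simple groups and large weights}
In this section and the next, $G$ is simple and adjoint, $\fg=\Lie G$, $D=\dim\fg$, and $\phi$ preserves dimensions. We take $\om=\fg$ in \ref{red}(a), so that $H$ acts faithfully on $U:=\phi\fg$.

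\begin{prop}\label{large}
For every dominant weight $\mu\neq0$ there is an integer $k_0=k_0(G,\mu)\geq1$ with the following property. If $\phi V_{k_0\mu}$ is irreducible, then $H$ is connected, simple and adjoint, and $\phi=\rho^*$ for an embedding $\rho:H\to G$, unique up to conjugation. Moreover, every root of $G$ restricts to a root of $H$.
\end{prop}

\begin{proof}
Let $H'$ be the derived group of $H^0$, with maximal torus $T'$ and roots $\Phi'$. Let $C$ be the centralizer of $H'$ in $H$, and put $\phi'V=\phi V|_{H'}$. We give $X^*(T')\otimes\R$ the inner product dual to the trace form of $U$.

{\bf Step 1. The choice of $k_0$.}
The index of $H'C$ in $H$ is bounded in terms of $D$. The group $C^0$ is a torus. Its centralizer in $C$ has index at most $D!$ and is the product of $C^0$ with a finite group. By Jordan's theorem, $C$ has an abelian subgroup of bounded index. Hence there is $J=J(D)$ such that every irreducible representation of $H$ has length at most $J$ over $H'$. By Clifford's theorem, the highest weights of its constituents all have the same norm.

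There are only finitely many pairs $(H',\phi')$ up to isomorphism. Indeed, $H'$ is a semisimple subgroup of $\GL_D$, the ring $R(G)$ is finitely generated, and $H'$ has finitely many representations of each dimension. We can therefore choose $k_0$ so that every pair which arises from some $(H,\phi)$ with $\phi V_{k_0\mu}$ irreducible also arises from some $(H,\phi)$ with $\phi V_{k\mu}$ irreducible for arbitrarily large $k$. By Lemma~\ref{dim}(b), our pair then has the following property.
\begin{quote}
$(*)$ For \emph{every} $k\geq1$, the representation $\phi'V_{k\mu}$ has length at most $J$, and its highest weights all have the same norm.
\end{quote}

{\bf Step 2. An extremal weight.}
Let $\iota:T'\to T$ be given by Lemma~\ref{dim}(c). It is injective, since $U$ is faithful. Write $\bar\beta=\beta\circ\iota$. For $v\in W\mu$, put
\[
\Phi_v=\{\al\in\Phi:\langle v,\check\al\rangle>0\},\qquad
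\Phi'_v=\{\al'\in\Phi':(\bar v,\al')>0\}.
\]
Call $v$ \emph{good} if $\al\mapsto\bar\al$ is a bijection $\Phi_v\to\Phi'_v$.

Choose $v$ with $|\bar v|$ maximal, and choose positive roots for $H'$ so that $\bar v$ is dominant. We claim that $v$ is good.

The weight $k\bar v$ has maximal norm in $\phi'V_{k\mu}$. Its multiplicity is therefore that of the irreducible representation with highest weight $k\bar v$, which is at most $J$. If $v_1\in W\mu$ is different from $v$ and $\bar v_1=\bar v$, then the $k+1$ weights $jv+(k-j)v_1$ of $V_{k\mu}$ all restrict to $k\bar v$. This is impossible for $k\geq J$. So the linear function $\beta\mapsto(\bar\beta,\bar v)$ attains its maximum on $W\mu$ only at $v$. In particular, $(\bar\al,\bar v)>0$ for $\al\in\Phi_v$, and $k\bar v$ has multiplicity one.

By $(*)$ and strict convexity of the norm, every other highest weight of $\phi'V_{k\mu}$ has the form $k\bar v_1$, where $v_1\in W\mu$ and $(\bar v_1,\bar v)<|\bar v|^2$. All weights $\beta$ of the corresponding constituent satisfy $(\beta-k\bar v,\bar v)\leq-ck$, for a fixed $c>0$.

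As $k\to\infty$, the normalized character $e^{-kv}\chi_{k\mu}$ increases coefficientwise to $\prod_{\al\in\Phi_v}(1-e^{-\al})^{-1}$. The same statement holds for $H'$ and $\bar v$. Restricting to $T'$ and comparing the limits, we obtain
\[
\prod_{\al\in\Phi_v}(1-e^{-\bar\al})=\prod_{\al'\in\Phi'_v}(1-e^{-\al'}).
\]
All the $\bar\al$ and $\al'$ here pair positively with $\bar v$. Comparing the terms with the least positive pairing, cancelling, and repeating, we see that the two multisets coincide. Thus $v$ is good.

{\bf Step 3. Roots restrict to roots.}
Let $\al'\in\Phi'$. By the uniqueness of $\iota$, there is $w\in W$ with $w\circ\iota=\iota\circ s_{\al'}$. Then $\overline{w\beta}=s_{\al'}\bar\beta$ for all $\beta$, so $w$ takes good weights to good weights. Since $w$ fixes $d\iota(\ker d\al')$ pointwise, it lies in the group $W_{\al'}$ generated by the reflections $s_\al$ with $\bar\al\in\R\al'$.

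Now let $v$ be any good weight, let $\al\in\Phi_v$, and take $\al'=\bar\al$. Among the roots which restrict into $\R\al'$, only $\pm\al$ fail to be orthogonal to $v$. The same is then true for $s_\al v$. Hence $W_{\al'}v=\{v,s_\al v\}$. As $s_{\al'}\bar v\neq\bar v$, we must have $wv=s_\al v$, so $s_\al v$ is good.

It follows that all of $W\mu$ is good. Since $W\mu$ spans, every root lies in some $\Phi_v$. Therefore every root of $G$ restricts to a root of $H'$. In particular, the center of $H'$ acts trivially on $U$, so $H'$ is adjoint.

{\bf Step 4. The homomorphism.}
Moving $\iota$ by $W$, we may assume that positive roots restrict to positive roots. For a simple root $\al'$ of $H'$, let $\Delta(\al')$ be the set of roots which restrict to $\al'$. These roots are simple, because $\al'$ is not a sum of positive roots. They are pairwise orthogonal, because $2\al'\notin\Phi'$.

The element $w\in W_{\al'}$ of Step~3 changes the sign of $\iota\circ\check\al'$. So this cocharacter is a linear combination of the $\check\al$ with $\al\in\Delta(\al')$. Pairing with each such $\al$ shows that
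$\iota\circ\check\al'=\sum_{\al\in\Delta(\al')}\check\al$.
Send the Chevalley generators of $\Lie H'$ to
\[
e_{\al'}\mapsto\sum_{\al\in\Delta(\al')}e_\al,\qquad
f_{\al'}\mapsto\sum_{\al\in\Delta(\al')}f_\al.
\]
The relations for $[e_{\al'},f_{\beta'}]$ hold by the formula for $\iota\circ\check\al'$. The Serre relations hold because every nonzero weight of $T'$ on $\fg$ lies in $\Phi'$. We obtain a homomorphism $\rho:H'\to G$ extending $\iota$. It is injective and satisfies $\rho^*=\phi'$.

Any other homomorphism inducing $\phi'$ can be conjugated to agree with $\iota$ on $T'$. It then sends $e_{\al'}$ to $\sum c_\al e_\al$ and $f_{\al'}$ to $\sum c_\al^{-1}f_\al$ for some $c_\al\neq0$. So it is conjugate to $\rho$ under $T$.

Adjacent simple roots of $G$ restrict into the same component of $\Phi'$, since their sum restricts to a root. As the restrictions span, $H'$ is simple.

{\bf Step 5. The equality $H=H'$.}
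Every coset of $H'$ in $H$ contains an element which preserves $T'$ and the positive roots. Let $\sigma$ be the automorphism of $T'$ which it induces. Then $\iota\circ\sigma=w\circ\iota$ for some $w\in W$. This $w$ fixes the image under $\iota$ of the sum of the positive coroots of $H'$, which is regular by Step~3. So $w=1$ and $\sigma=1$.

Thus $H$ acts on $H'$ by inner automorphisms, and $H=H'\times C$. The representation $\phi V_\mu$ of $H$ is irreducible, and by Step~2 it has a $T'$-weight of multiplicity one. Hence $C$ acts on it by scalars. Since $U\subset\End(\phi V_\mu)$ is faithful, $C=1$.
\end{proof}

\section{Simple groups and small weights}
We keep the conventions of the previous section, and assume that $G$ has rank $r\geq2$. Let $h$ and $\check h$ be its Coxeter and dual Coxeter numbers. The space $\End V_{3\delta}$ is a representation of $G$ even when $V_{3\delta}$ is not.

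\begin{prop}\label{small}
Assume that $\tau$ vanishes on all nontrivial constituents of $\End V_{3\delta}$. Then $\phi=\rho^*$ for an isomorphism $\rho:H\to G$, unique up to conjugation.
\end{prop}

We will make $U$ into a Lie algebra isomorphic to $\fg$, and then show that $H$ is infinite. The hypothesis of the proposition is in force throughout the section.

\begin{lemma}\label{four}
Every constituent of $\fg^{\otimes4}$ occurs in $\End V_{3\delta}$. Hence $\phi$ sends distinct constituents of $\fg\otimes\fg$ to distinct irreducible representations.
\end{lemma}

\begin{proof}
Let $\theta$ be the highest root, and normalize $(\theta,\theta)=2$. Let $V_\nu\subset\fg^{\otimes4}$, and let $m(\beta)$ be the multiplicity of the weight $\beta$ in $V_\nu$. Then $m(0)>0$, and $m$ is nonincreasing along the dominance order on dominant weights. By (\ref{prv}), it suffices to prove that $m(0)>\sum_{\al\in\Delta}m(4\al)$.

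We have $(\nu,\nu+2\delta)\leq(4\theta,4\theta+2\delta)=8\check h+24$. Freudenthal's formula therefore gives
\begin{equation}\label{fr}
(8\check h+24)\,m(0)\geq2\sum_{\al>0}\sum_{j\geq1}j\,(\al,\al)\,m(j\al).
\end{equation}
In the simply laced case the right side is at least $20h\cdot r\,m(4\theta)$, and $20h>8h+24$.

Otherwise, let there be $r_1$ long and $r_2$ short simple roots. Then there are $hr_1/2$ long and $hr_2/2$ short positive roots. Let $\theta_s$ be the highest short root, and put $\sigma=(\theta_s,\theta_s)$. Since $2\theta\leq4\theta_s$, we have $m(\theta)\geq m(2\theta)\geq m(4\theta_s)$. So the right side of (\ref{fr}) is at least
\[
14h\cdot r_1m(4\theta)+h(10\sigma+6r_1/r_2)\cdot r_2m(4\theta_s).
\]
Both coefficients exceed $8\check h+24$:
\[
\begin{array}{c|cccc}
&B_n\ (n\geq2)&C_n\ (n\geq3)&F_4&G_2\\ \hline
14h&28n&28n&168&84\\
h(10\sigma+6r_1/r_2)&12n^2+8n&>20n&192&76\\
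8\check h+24&16n+16&8n+32&96&56
\end{array}
\]
This proves the first assertion. The second follows from Lemma~\ref{dim}(a).
\end{proof}

\begin{Emp}\label{table}
{\bf The tensor square of $\fg$} (see \cite[Table~5]{OV}).
We have $\Lambda^2\fg=\fg\oplus E$. Here $E$ is irreducible, except in type $A$, where it is the sum of two nonisomorphic dual irreducibles. These constituents have dimension greater than $D$. The representation $\Sym^2\fg$ is the sum of $\1$ and irreducibles of the following dimensions:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\mathfrak{sl}_n,\ n\geq3&D,\quad n^2(n+1)(n-3)/4,\quad n^2(n-1)(n+3)/4\\
\mathfrak{sp}_n,\ n\geq4&D-n-1,\quad n(n-1)(n-2)(n+3)/12,\quad\binom{n+3}4\\
\mathfrak{so}_n,\ n\geq7&D+n-1,\quad\binom n4,\quad n(n+1)(n+2)(n-3)/12\\
G_2;\ F_4&27,\ 77;\quad 324,\ 1053\\
E_6;\ E_7;\ E_8&650,\ 2430;\quad1539,\ 7371;\quad3875,\ 27000
\end{array}
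\]
For $\mathfrak{sl}_3$ the zero entry is omitted, and for $\mathfrak{so}_8$ the entry $70$ splits as $35+35$. The only repeated constituent of $\fg\otimes\fg$ is $\fg$ itself in type $A$.
\end{Emp}

The idea of deducing the Jacobi identity from invariants in $\Lambda^4$, used in Step~3 below, is classical; compare \cite{Ko}.

\begin{lemma}\label{lie}
There is an $H$-invariant Lie bracket on $U$ such that $U\cong\fg$ as a Lie algebra.
\end{lemma}

\begin{proof}
Fix a maximal compact subgroup $H_c\subset H$. The representation $U$ is irreducible and self-dual.

{\bf Step 1. The exterior square.}
By Lemma~\ref{four} and self-duality, $\phi E$ lies entirely in $\Lambda^2U$ or entirely in $\Sym^2U$. Its complement there is $\phi M$ for some $M\subset\fg\oplus\Sym^2\fg$.

In the first case $\dim M=D$. The table gives $M\cong\fg$, so $\Lambda^2U\cong\phi(\Lambda^2\fg)$.

In the second case $\dim M=2D$. The table leaves three possibilities: $M\cong\fg\oplus\fg$ in type $A$, $\dim M=1+5+14$ for $\mathfrak{sp}_4$, and $\dim M=1+27$ for $G_2$. The first of these does not occur. To see this, let $c$ be the number of distinct constituents of $U\otimes U$. The virtual character $\chi_U(\gm^2)$ of $\Sym^2U-\Lambda^2U$ would have squared norm $(c-1)+4$. But its squared norm is $\int_{H_c}\chi_{U\otimes U}(\gm^2)\,d\gm$. This is a sum of $c+1$ Frobenius--Schur indicators, so it is at most $c+1$.

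In all remaining cases $\1\subset\Sym^2U$ and $\Lambda^2U=U\oplus E'$. Here $E'$ does not contain $U$, and it is either irreducible or the sum of two nonisomorphic dual irreducibles. In particular,
\begin{equation}\label{two}
\dim(\Sym^2\Lambda^2U)^H\leq2.
\end{equation}
Also, $U$ is the complexification of a Euclidean representation $\fu$ of $H_c$.

{\bf Step 2. An alternating trilinear form.}
Let $I$ be the space of invariant trilinear forms on $\fu$. It has dimension $2$ in type $A$ and dimension $1$ otherwise. A transposition in $\fS_3$ has the eigenvalue $-1$ on $I$ exactly once. So $I$ contains a nonzero alternating form unless we are in type $A$ and $I$ is the two-dimensional irreducible representation of $\fS_3$. Suppose that this happens.

Work in an orthonormal basis of $\fu$. For $a,b,c,d\in I$, define a four-tensor $B_{ab}$ and a number $\Theta(a,b,c,d)$ by
\begin{gather*}
B_{ab}(j,k,j',k')=\sum_ia_{ijk}b_{ij'k'},\\
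\Theta(a,b,c,d)=\langle B_{ab},(24)B_{cd}\rangle=\sum a_{ijk}\,b_{ij'k'}\,c_{i'jk'}\,d_{i'j'k}.
\end{gather*}
By Schur's lemma, $\langle B_{ab},B_{cd}\rangle=\langle a,c\rangle\langle b,d\rangle/D$.

The form $\Theta$ is invariant when its arguments are permuted by the Klein four-group. A quadrilinear form on a plane with this property is the sum of a symmetric form and a combination $\Theta_1$ of the products $\det(a,b)\det(c,d)$, $\det(a,c)\det(b,d)$. These products span the two-dimensional irreducible representation of the group permuting $b,c,d$.

Applying one element of $\fS_3$ to all four arguments of $\Theta$ has the same effect as the corresponding permutation of $b,c,d$. On the other hand, it leaves $\Theta_1$ unchanged, since it acts orthogonally on $I$. Hence $\Theta_1=0$. So $\Theta$ is the polarization of an $\fS_3$-invariant quartic on the plane $I$, and
\[
\Theta(a,b,c,d)=\varkappa\bigl(\langle a,b\rangle\langle c,d\rangle+\langle a,c\rangle\langle b,d\rangle+\langle a,d\rangle\langle b,c\rangle\bigr)
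\]
for some real $\varkappa$.

Take unit vectors $a,b\in I$ which are respectively symmetric and alternating in the last two indices. The Cauchy--Schwarz inequality for $B_{aa}$ gives $3|\varkappa|\leq1/D$.

The only common constituent of $\Sym^2U$ and $\Lambda^2U$ is $U$, which occurs once in each. So the invariant four-tensors on which $(12)(34)$ acts by $-1$ are spanned by $B_{ab}$ and $B_{ba}$. Those among them fixed by $(13)(24)$ form the line spanned by $B=B_{ab}+B_{ba}$. The transposition $(24)$ preserves this line, so $(24)B=\pm B$. Therefore
\[
4|\varkappa|=|\langle B,(24)B\rangle|=|B|^2=2/D,
\]
which contradicts $3|\varkappa|\leq1/D$.

{\bf Step 3. The Jacobi identity.}
Write a nonzero alternating invariant form as $\langle[x,y],z\rangle$, and put $R(x,y,z,w)=\langle[x,y],[z,w]\rangle$. We have $\Sym^2\Lambda^2\fu=\mathcal K\oplus\Lambda^4\fu$, where $\mathcal K$ is the space of tensors satisfying the Bianchi identity. The Jacobi identity says that the component of $R$ in $\Lambda^4\fu$ vanishes.

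Suppose it does not. By (\ref{two}), the only invariants in $\mathcal K$ are then the tensors of constant curvature. Hence
\[
|[x,y]|^2=R(x,y,x,y)=c\,(|x|^2|y|^2-\langle x,y\rangle^2)
\]
with $c>0$. So a multiple of the bracket is a vector cross product. These exist only in dimensions $3$ and $7$ (see \cite{Ec}), whereas $D\geq8$. Thus $\fu$ is a compact Lie algebra. Its center is $H_c$-stable, hence zero.

{\bf Step 4. The isomorphism type.}
The Killing forms of the simple ideals of $\fu$ span a subrepresentation of $\Sym^2U$ of dimension at most $D/3$. The trivial representation occurs once in $U\otimes U$, and all other constituents have dimension at least $D/2$. So $\fu$ is simple.

Suppose that $U\not\cong\fg$. Since the two algebras have the same dimension, $D\geq21$ and $D\neq28$. In particular, $\Sym^2U\cong\phi(\Sym^2\fg)$. Each entry in the row of $U$ in \ref{table} is the dimension of an $\Aut(U)$-stable subspace of $\Sym^2U$ without $H$-invariants. It is therefore a sum of entries in the row of $\fg$.

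For $D\geq21$, a nonempty sum of entries which is less than $2D$ is smaller than $D$ for $\mathfrak{sp}$, equal to $D$ for $\mathfrak{sl}$, and larger than $D$ for $\mathfrak{so}$. For exceptional algebras there is no such sum. So if $U$ is classical, its first entry shows that $\fg$ lies in the same series, and $U\cong\fg$.

If $U$ is exceptional, then it is of type $E_6$ and $\fg$ is $\mathfrak{so}_{13}$ or $\mathfrak{sp}_{12}$. But $650$ is not a sum of entries of $(90,715,2275)$ or of $(65,1650,1365)$.
\end{proof}

We may now regard $H$ as a subgroup of $\Aut(\fg)$, irreducible on $\fg$, with $H_c\subset\Aut(\fu)$.

\begin{lemma}\label{inf}
The group $H$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $H$ is finite. Let $G_c=\Aut(\fu)^0$, and let $z$ be the order of the fundamental group of $G$.

{\bf Step 1.} We claim that a subgroup $A\subset H$ which lies in a torus of $G_c$ has order at most $12^r/z$. We use the commutator argument from the classical proofs of Jordan's theorem.

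Let $\Sigma$ be the set of $x\in\fu$ such that $\exp x\in H$ and all eigenvalues of $\ad\,x$ have absolute value less than $\pi/3$. In a Cartan subalgebra, the region where these eigenvalues are less than $2\pi$ is convex and symmetric. Up to a null set it is a union of $|W|$ alcoves, so its volume is $z$ times the covolume of $\ker(\exp)$. If $|A|>12^r/z$, then Minkowski's theorem for the lattice $\exp^{-1}(A)$ gives a nonzero element of $\Sigma$. By irreducibility, $\Sigma$ then spans $\fu$.

Give $G_c$ the bi-invariant metric defined by $\fu$, for which $\exp$ does not increase distances. Choose $b\neq1$ in $H\cap G_c$ closest to $1$, and write $b=\exp y$ with $|y|=\operatorname{dist}(b,1)$. For $x\in\Sigma$, the element $a=\exp x$ satisfies $\|a-1\|<1$ on $\fu$. Hence
\[
\operatorname{dist}(aba^{-1}b^{-1},1)=\operatorname{dist}(\exp(ay),\exp y)\leq|ay-y|<|y|.
\]
So $b$ commutes with $a$, and therefore fixes its principal logarithm $x$. As $\Sigma$ spans, $b=1$, a contradiction.

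{\bf Step 2.} By (\ref{prv}) and Lemma~\ref{dim}(b), the representation $\phi V_{2\delta}$ is irreducible. Its dimension $3^{rh/2}$ therefore divides $|H|$. A finite $p$-subgroup of a compact Lie group normalizes a maximal torus \cite{BS}. Applying this and Step~1 to a Sylow $3$-subgroup, we get
\begin{equation}\label{syl}
3^{rh/2}\leq12^r\,|\Aut(\Phi)|_3/z,
\end{equation}
where the subscript denotes the $3$-part. Since $|\Aut(\Phi)|_3\leq3^r$ and $3^{7/2}>36$, this fails for $h\geq7$. It also fails in the following cases:
\[
\begin{array}{c|cccccc}
&A_4&A_5&B_2&B_3,C_3&D_4&G_2\\ \hline
\text{left side}&59049&3^{15}&81&19683&531441&729\\
\text{right side}&12441.6&373248&72&2592&46656&432
\end{array}
\]

{\bf Step 3.} Only $G=\PGL_n$ with $n=3,4$ remains. The group $H_1=H\cap G$ has index at most $2$ in $H$, so its constituents on $\fg$ have dimension at least $D/2\geq n$. A reducible or imprimitive finite subgroup of $\PGL_n$ preserves a nonzero subspace of $\fg$ of dimension less than $n$. Hence $H_1$ is primitive.

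By Blichfeldt's classification \cite{Bl}, a finite primitive subgroup of $\PGL_n(\C)$ has order at most $360$ for $n=3$, and at most $25920$ for $n=4$. But $\phi V_{2\delta}$ has odd dimension, so it stays irreducible on $H_1$. This gives $|H_1|\geq27^2$ and $|H_1|\geq729^2$ respectively, a contradiction.
\end{proof}

\begin{Emp}
\begin{proof}[Proof of Proposition~\ref{small}]
The Lie algebra of $H$ is a nonzero $H$-stable subspace of $\fg$, so $H\supset G$. Hence $\tau(\fg^{\otimes k})\leq\dim(\fg^{\otimes k})^G$ for every $k$. It follows that $\tau$ vanishes on all nontrivial irreducible representations. By Lemma~\ref{dim}(b), every $\phi V_\la$ is irreducible. Proposition~\ref{large} now gives an embedding $\rho:H\to G$ with $\rho^*=\phi$, unique up to conjugation. It is onto because $\dim H=\dim G$.
\end{proof}
\end{Emp}

\section{Reductive groups}
In this section we prove Theorems~\ref{main} and~\ref{sharp} together. Let $H_i$ be the image of $H$ in $\GL(\phi\fg_i)$, and let $\bar H$ be the image of $H$ in $\prod H_i$. The restriction $\phi_i$ of $\phi$ to $K_0^+[G_i]$ takes values in $K_0^+[H_i]$. We write $\End V_\la=\bigotimes_i\End V_{\la^i}$, where $\la^i$ is the component of $\la$ on $\fg_i$.

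\begin{Emp}\label{factors}
{\bf The simple factors.}
(a) For $\al\in\Delta$, let $\mu=c\varpi_\al$ be the least positive multiple of the fundamental weight which lies in the root lattice of the corresponding $G_i$. Define $N$ to be the maximum over $\al$ of
\[
c\cdot\max\bigl(5(\dim V_\mu)^2,\ k_0(G_i,\mu)\bigr),
\]
with $N=1$ if $\Delta$ is empty. Under the hypothesis of Theorem~\ref{main}, $\phi$ preserves dimensions by Lemmas~\ref{pos} and~\ref{schur}. By Lemma~\ref{dim}(b), Proposition~\ref{large} applies to every $\phi_i$.

(b) Under the hypothesis of Theorem~\ref{sharp}, $\phi$ preserves dimensions by Lemma~\ref{pos}. By (\ref{prv}) and Lemma~\ref{dim}(b), Proposition~\ref{small} applies to every factor of rank at least two.

Let $G_i=\PGL_2$, with simple root $\al$, and put $U=\phi\fg_i$. The function $\tau$ vanishes on $\Sym^k\C^2$ for $k=2,4,6$. So $U$ is irreducible and orthogonal of dimension $3$, and $\dim(U^{\otimes3})^H=1$. In particular $-1\notin H_i$, and $\gm\mapsto\det(\gm)\gm$ embeds $H_i$ as an irreducible subgroup of $\mathrm{SO}_3$. The group $\fA_4$ has two invariants in $U^{\otimes3}$. Therefore $H_i$ is isomorphic to $\PGL_2$, $\fA_5$ or $\fS_4$.

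By Lemma~\ref{dim}(b), $H_i$ has an irreducible representation of dimension $5$ if $\la_\al\geq4$, and one of dimension $7$ if $\la_\al\geq6$. So $\fS_4$ can occur only if $\la_\al=3$, and $\fA_5$ only if $\la_\al\leq5$.

If $\det U$ is trivial, then $U$ is the adjoint representation of an embedding $H_i\to G_i$, unique up to conjugation. This embedding induces $\phi_i$, since $\fg_i$ generates the ring $R(\PGL_2)$. The determinant is certainly trivial unless $H_i\cong\fS_4$, a case which we settle in Lemma~\ref{peel}.
\end{Emp}

\begin{lemma}\label{goursat}
We have $\bar H=\prod_iH_i$.
\end{lemma}

\begin{proof}
Let $Y_i$ be the adjoint representation of $H_i$ if $H_i$ is connected. Let it be the irreducible representation of dimension $5$ if $H_i\cong\fA_5$, and the sign character if $H_i\cong\fS_4$. It is self-dual, and it occurs in $\phi\fg_i$, $(\phi\fg_i)^{\otimes2}$ or $(\phi\fg_i)^{\otimes3}$ respectively. In each case $\phi(\End V_{\la^i})$ contains $\1\oplus Y_i$. Since $\tau(\End V_\la)=1$, no nonempty tensor product of $Y_i$ with distinct indices has a nonzero $\bar H$-invariant.

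Suppose that the lemma fails. Take a minimal set of indices $I$ for which $\bar H\to\prod_{i\in I}H_i$ is not onto, and fix $i\in I$. By Goursat's lemma, $H_i$ and $\prod_{j\in I\setminus\{i\}}H_j$ have a common simple quotient on which the two maps from $\bar H$ agree. If it has order $2$, then $Y_i$ is a product of other sign characters $Y_j$ on $\bar H$. Otherwise it identifies $H_i$ with some $H_j$, and $Y_i\cong Y_j$ on $\bar H$. Both are impossible.
\end{proof}

For every dominant $\mu$, the group $\bar H$ acts on the matrix algebra $\cA_\mu=\End(\phi V_\mu)\cong\bigotimes_i\phi(\End V_{\mu^i})$.

\begin{lemma}\label{peel}
Let $H_i$ be finite, let $\al$ be the simple root of $G_i$, and let $\mu$ be dominant with $\mu_\al=1$. Then $\cA_\mu=M_i\otimes\cA_\mu^{H_i}$, where $M_i$ is an $\bar H$-stable algebra of $2\times2$ matrices. We have $M_i\cong\1\oplus\phi\fg_i$ as a representation of $H_i$, and the other $H_j$ act trivially on $M_i$.
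\end{lemma}

\begin{proof}
Put $U=\phi\fg_i$. As a representation of $H_i$, the algebra $\cA_\mu$ is a multiple of $\1\oplus U$. Let $P$ and $P'$ be irreducible constituents of the projective representation $\phi V_\mu$ of $H_i$. Then $\Hom(P,P')$ is a sum of copies of $U$, together with one copy of $\1$ if $P\cong P'$. So $\dim P\cdot\dim P'$ is congruent modulo $3$ to $1$ if $P\cong P'$, and to $0$ otherwise.

Hence all constituents are isomorphic to one $P$, and $\cA_\mu=\End P\otimes\cA_\mu^{H_i}$. The invariants make up a quarter of the dimension of $\cA_\mu$, so $\dim P=2$ and $\End P\cong\1\oplus U$. The other $H_j$ preserve $M_i:=\End P$ and commute with $H_i$. An irreducible subgroup of $\mathrm{SO}_3$ has trivial centralizer, so they act trivially on $M_i$.
\end{proof}

If $H_i\cong\fS_4$, we may take $\mu=\la-\al$. Lemma~\ref{peel} then shows that $\det\phi\fg_i$ is trivial. So in all cases $\phi_i=\rho_i^*$ for an embedding $\rho_i:H_i\to G_i$, unique up to conjugation. Together these give $\bar\rho:H\to G^{\ad}$, which induces the restriction of $\phi$ to $K_0^+[G^{\ad}]$.

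\begin{prop}\label{lift}
There is a unique lift $\rho:H\to G$ of $\bar\rho$ with $\rho^*=\phi$.
\end{prop}

\begin{proof}
Let $Z$ be the center of $G$, and put $\wt H=H\times_{G^{\ad}}G$. Both $\phi V$ and $V$ are representations of $\wt H$, and they are isomorphic if $Z$ acts trivially on $V$. Call a dominant weight \emph{reduced} if its coordinate on $G_i$ is $0$ or $1$ whenever $H_i$ is finite. Every element of $X^*(Z)=X^*(T)/\Z\Phi$ has a reduced representative.

{\bf Step 1.} We claim that for reduced $\mu$ there is a character $\xi_\mu$ of $\wt H$ with $\phi V_\mu\cong V_\mu\otimes\xi_\mu$.

Let $S$ be the simply connected cover of $\bar H^0$, and lift $S\to\bar H$ to $\wt H$. Put $n=\dim V_\mu$. The center acts trivially on $V_\mu^{\otimes n}\otimes(\det V_\mu)^{-1}$, and $S$ has no nontrivial characters. So the characters of $\phi V_\mu$ and $V_\mu$ have the same $n$-th power on $S$. They agree at $1$ and $S$ is connected, so $\phi V_\mu|_S\cong V_\mu|_S$.

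By Lemma~\ref{peel}, $\cA_\mu$ is the tensor product of the algebras $M_i$, over the finite $H_i$ where $\mu$ has coordinate $1$, and a matrix algebra $\End P$ on which all finite $H_i$ act trivially. Here $P$ is a representation of $S$. The algebra $\End V_\mu$ has a decomposition of the same shape. The factors $M_i$ match by the uniqueness of $\rho_i$, and the last factors match because $\phi V_\mu|_S\cong V_\mu|_S$. Thus $\cA_\mu\cong\End V_\mu$ as algebras with an action of $\wt H$. The claim follows from the Skolem--Noether theorem.

{\bf Step 2.} Each connected component of $\wt H$ has a well-defined image $\gm_i$ in every finite $H_i$. For reduced $\mu$, the character $\chi_\mu$ vanishes identically on the component exactly when $\gm_i$ has order $2$ for some $i$ where $\mu$ has coordinate $1$.

Let $\mu'$ be dominant and congruent to $\mu$ modulo $\Z\Phi$, and write $\chi^\phi_{\mu'}$ for the character of $\phi V_{\mu'}$. On a maximal compact subgroup of $\wt H$ we have
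\[
\chi^\phi_{\mu'}\,\overline{\chi^\phi_\mu}=\chi_{\mu'}\,\overline{\chi_\mu},
\qquad|\chi^\phi_{\mu'}|=|\chi_{\mu'}|.
\]
The first identity gives $\chi^\phi_{\mu'}=\xi_\mu\chi_{\mu'}$ on each component where $\chi_\mu$ is not identically zero. On the other components $\chi_{\mu'}$ vanishes, since the relevant coordinate of $\mu'$ is odd. There $\chi^\phi_{\mu'}$ vanishes by the second identity. Hence $\phi V_{\mu'}\cong V_{\mu'}\otimes\xi_\mu$.

{\bf Step 3.} Let $\Omega$ be the union of the components on which no $\gm_i$ has order $2$. It generates $\wt H$, because $\fS_4$ and $\fA_5$ are generated by elements of order greater than $2$. For reduced $\mu$, the function $\chi_\mu$ is nonzero on a dense subset of $\Omega$.

It follows that $\xi_\mu$ is uniquely determined and depends only on the class of $\mu$ in $X^*(Z)$. Applying Step~2 to the constituents of $V_\mu\otimes V_\nu$, we see that it depends multiplicatively on this class. So $\xi_\mu=\mu\circ\zeta$ for a homomorphism $\zeta:\wt H\to Z$.

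The subgroup $Z\subset\wt H$ acts trivially on every $\phi V$, so $\zeta(z)=z^{-1}$ on it. Hence $\rho(\gm):=g\,\zeta(\gm,g)$ does not depend on the choice of $(\gm,g)\in\wt H$, and $\rho^*=\phi$. Any other such lift arises in the same way from some $\zeta$, so the uniqueness of $\xi_\mu$ gives the uniqueness of $\rho$.
\end{proof}

\begin{Emp}
\begin{proof}[Proof of Theorems~\ref{main} and~\ref{sharp}]
The existence of $\rho$ and its uniqueness up to conjugation follow from \ref{red}(b), the uniqueness of the $\rho_i$, and Proposition~\ref{lift}. By Lemma~\ref{goursat}, the group $\rho(H)$ contains $G^{\der}$ as soon as every $\rho_i$ is onto. Under the hypothesis of Theorem~\ref{sharp}(b), this was shown in \ref{factors}(b).

Finally, let $\la$ be regular in Theorem~\ref{main}. By \ref{red}(c), the multiplicity of $\fg_i$ in $\End V_{\la^i}$ is the rank of $G_i$. So $\Lie H_i$ occurs in $\End V_{\la^i}$ at least that many times. But $V_{\la^i}$ is irreducible for $\Lie H_i$, so by \ref{red}(c) this multiplicity is at most the rank of $H_i$. The two ranks are therefore equal. Distinct roots of $G_i$ then restrict to distinct roots of $H_i$, and $\rho_i$ is onto.
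\end{proof}
\end{Emp}

\section{The corollaries}

\begin{Emp}
\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Only finitely many dominant weights have all their coordinates less than $N$, so this follows from Theorem~\ref{main}.

(b) The highest root of $G_i$ has coordinates at most $2$. So Lemma~\ref{schur} applies to every $G_i$ with $V_\mu=\fg_i$. By Lemma~\ref{pos}, $\phi$ preserves dimensions, and Theorem~\ref{sharp} applies.
\end{proof}
\end{Emp}

\begin{Emp}
\begin{proof}[Proof of Corollary~\ref{galois}]
We argue as in \cite[\S4]{KLV}. By Chebotarev's theorem, a semisimple $\ell$-adic representation is determined by its Frobenius traces at almost all places. Hence $[\om]\mapsto[\rho_\om]$ extends to a homomorphism of semirings $\phi$. Theorem~\ref{main} or Theorem~\ref{sharp} gives $\rho$ with $\rho^*=\phi$.

By \ref{red}(b), the composition of $\rho$ with a faithful representation is a direct sum of representations $\rho_\om$. So $\rho$ is $\ell$-adic. Finitely many characters $\Tr_\om$ generate $\Qlb[c_{\hat G}]$, so $\rho(\Frob_v)$ has image $f(v)$ for almost all $v$. Conversely, every $\ell$-adic $\rho$ with this property induces $\phi$, again by Chebotarev's theorem. This gives uniqueness.
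\end{proof}
\end{Emp}

\end{document}
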